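\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\let \e=\varepsilon
\let \d=\delta
\let \a=\alpha
\let \b=\beta
\let \O=\Omega
\let \si=\sigma
\let \ga=\gamma
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[endpoint estimate of rough singular integrals]
{On the endpoint estimate of rough singular integrals with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\O}$ be a homogeneous singular integral on $\R^n$, $n\ge 2$, with bounded angular part $\O$, and let $T_{\O,\natural}$ be its maximal truncation. For a Young function $\Phi$ with $\Phi(1)=1$, put
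$$c_{\Phi}=1+\int_1^{\infty}\frac{dt}{\Phi(t)}.$$
We prove that for every weight $w$,
$$\|T_{\O,\natural}f\|_{L^{1,\infty}(w)}\le c(n)\|\O\|_{L^{\infty}}\,c_{\Phi}\int_{\R^n}|f|\,M_{\Phi}w\,dx,$$
and we construct one $\O$ for which the factor $c_{\Phi}$ is optimal for all $\Phi$, already for $T_{\O}$.

It follows that: (i) rough singular integrals map $L^1(M^3w)$ to $L^{1,\infty}(w)$; (ii) in contrast with Calder\'on-Zygmund operators, they need not map $L^1(M^2w)$ to $L^{1,\infty}(w)$, even when $\O$ is continuous; (iii) the optimal weak type $(1,1)$ bound for $w\in A_1$ is $\|w\|_{A_1}^2$, with no logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$, and let $\O\in L^{\infty}(S^{n-1})$ have zero mean. The rough homogeneous singular integral with kernel $K(y)=\O(y/|y|)|y|^{-n}$ and its maximal truncation are
$$T_{\O}f=\text{p.v.}\,K*f,\qquad T_{\O,\natural}f(x)=\sup_{0<\e<\nu}\Big|\int_{\e<|y|<\nu}K(y)f(x-y)dy\Big|.$$

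A {\it weight} is a non-negative locally integrable function. A {\it Young function} will be a convex, strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ normalized by $\Phi(0)=0$ and $\Phi(1)=1$. With such a function we associate the maximal operator
$$M_{\Phi}w(x)=\sup_{Q\ni x}\,\inf\Big\{\a>0:\frac{1}{|Q|}\int_Q\Phi(w/\a)\le 1\Big\}$$
and the number
$$c_{\Phi}=1+\int_1^{\infty}\frac{dt}{\Phi(t)}\in [1,\infty].$$
The choice $\Phi(t)=t$ gives the Hardy-Littlewood maximal operator $M$. By Jensen's inequality, $Mw\le M_{\Phi}w$ for every $\Phi$.

This paper determines the Young functions for which the inequality
\begin{equation}\label{fs}
\|Tf\|_{L^{1,\infty}(w)}\le C\int_{\R^n}|f|\,M_{\Phi}w\,dx\quad\text{for all weights }w
\end{equation}
holds for all rough singular integrals $T$, and it gives the order of the best constant.

\begin{theorem}\label{mainr}
Suppose that $c_{\Phi}<\infty$. Then for every weight $w$ and every $f\in L^1(M_{\Phi}w)$,
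$$\|T_{\O,\natural}f\|_{L^{1,\infty}(w)}\le c(n)\|\O\|_{L^{\infty}}\,c_{\Phi}\int_{\R^n}|f|\,M_{\Phi}w\,dx.$$
\end{theorem}

The same bound follows for $T_{\O}$. A single kernel shows that it cannot be improved for any $\Phi$.

\begin{theorem}\label{sharp}
There is a function $\O_0$ on $S^{n-1}$, with zero mean and $\|\O_0\|_{L^{\infty}}\le 1$, that has the following property. If $\Phi$ is a Young function and (\ref{fs}) holds for $T=T_{\O_0}$ and all bounded compactly supported $f$, then $C\ge c(n)c_{\Phi}$, where $c(n)>0$. In particular, (\ref{fs}) fails for $T_{\O_0}$ whenever $c_{\Phi}=\infty$.
\end{theorem}

We also obtain the exact order of the weak type bound for $A_1$ weights. Here $\|w\|_{A_1}=\|Mw/w\|_{L^{\infty}}$ and
$$\|w\|_{A_{\infty}}=\sup_Q\frac{1}{w(Q)}\int_QM(w\chi_Q),$$
so that $1\le\|w\|_{A_{\infty}}\le \|w\|_{A_1}$.

\begin{theorem}\label{a1}
For every $w\in A_1$,
\begin{equation}\label{a1up}
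\|T_{\O,\natural}\|_{L^1(w)\to L^{1,\infty}(w)}\le c(n)\|\O\|_{L^{\infty}}\|w\|_{A_1}\|w\|_{A_{\infty}}.
\end{equation}
On the other hand, for the function $\O_0$ of Theorem \ref{sharp} and every $A\ge 1$,
\begin{equation}\label{a1low}
\sup_{\|w\|_{A_1}\le A}\|T_{\O_0}\|_{L^1(w)\to L^{1,\infty}(w)}\ge c'(n)A^2,\qquad c'(n)>0.
\end{equation}
\end{theorem}

Inequality (\ref{fs}) originates with C. Fefferman and E. Stein \cite{FS}, who proved it for $T=M$ and $\Phi(t)=t$. The conjecture of B. Muckenhoupt and R. Wheeden that the same is true for the Hilbert transform was disproved by M. Reguera and C. Thiele \cite{RT}. For Calder\'on-Zygmund operators, a small enlargement of $M$ is enough. C. P\'erez \cite{P} proved (\ref{fs}) with $M_{L(\log L)^{\e}}$ for every $\e>0$, and hence with $M^2=M\circ M$. In \cite{DLR} this was refined to $L\log\log L(\log\log\log L)^{1+\e}$, while by \cite{CLO} the inequality fails if $\Phi(t)=o(t\log\log t)$. The $A_1$ bound for these operators is $\|w\|_{A_1}\log(e+\|w\|_{A_1})$; it was obtained in \cite{LOP} and shown to be optimal in \cite{LNO}.

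For rough kernels even the unweighted weak type $(1,1)$ is a deep fact. It is due to M. Christ and J. Rubio de Francia \cite{CR} and S. Hofmann \cite{Ho} in the plane, and to A. Seeger \cite{S} in all dimensions. For $T_{\O,\natural}$ it was established only recently by X. Lai \cite{Lai}. Sparse bounds for $T_{\O}$ are found in \cite{CCDO,L1}, and for $T_{\O,\natural}$ in \cite{DHL,W}. The weak type $(1,1)$ of $T_{\O}$ with $A_1$ weights goes back to A. Vargas \cite{V} and to D. Fan and S. Sato \cite{FaS}. The best quantitative version known to us is the estimate
\begin{equation}\label{lprr}
\|T_{\O}\|_{L^1(w)\to L^{1,\infty}(w)}\le c(n,\O)\|w\|_{A_1}\|w\|_{A_{\infty}}\log(1+\|w\|_{A_{\infty}})
\end{equation}
of K. Li, C. P\'erez, I. Rivera-R\'ios and L. Roncal \cite{LPRR}. It exceeds the Calder\'on-Zygmund bound by the factor $\|w\|_{A_{\infty}}$. As far as we know, the following questions have remained open.

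\begin{problem}\label{prob}
{\it Does P\'erez's theorem extend to rough singular integrals, and if not, for which $\Phi$ does (\ref{fs}) hold? Can the factor $\|w\|_{A_{\infty}}$ be removed from (\ref{lprr}), and what is the optimal $A_1$ bound?}
\end{problem}

Theorems \ref{mainr}--\ref{a1} answer all of these questions. P\'erez's theorem does not extend, and the correct condition is $c_{\Phi}<\infty$. In (\ref{lprr}), the factor $\|w\|_{A_{\infty}}$ is needed and the logarithm is not.

The proof of Theorem \ref{mainr} is built from the following components.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item
Seeger's estimate \cite{S} for the part $S_sb$ of $T_{\O}b$ in which the kernel acts on Calder\'on-Zygmund cubes from a distance $2^s$ times their size. This is the only deep result that we use without proof.
\item
The idea of A. Lerner \cite{L} to control an operator of complexity $s$ through the dyadic positive operator
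$$2^{-sn}\sum_{Q}f_Q\chi_{Q^{(s)}}$$
and its adjoint, whose $L^2$ norms do not depend on $s$, and to pay only linearly for the complexity. A variant $\cA_s^{\star}$ of this operator majorizes $S_s$, and we use it three times. First, it turns Seeger's estimate into an $L^2$ bound, whose dual form controls local oscillations. Second, it tells us where to truncate in order to pass to $T_{\O,\natural}$. (The ordering of cubes by a Carleson sum for this purpose is taken from B. Krause and M. Lacey \cite{KL}; see also \cite{Lai}.) Third, it bounds the terms with $s\lesssim N$ in $L^1(w)$ at the total cost~$N$. The comparison of such a trivial weighted bound with unweighted decay comes from \cite{V,FaS,LPRR}.
\item
A splitting of $f$ and $w$ into pairs of pieces on which $\log(w/M_{\Phi}w)$ is of order $N=2^i$. Doubly exponential levels also appear in \cite{DLR}. The new point is that each pair has its own Calder\'on-Zygmund decomposition, at height $1/N$. The good parts can then be added in $L^2(w)$ and the bad parts in $L^1(w)$, so nothing is lost to the failure of the triangle inequality in $L^{1,\infty}$.
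\end{list}

For the lower bounds we take $\O_0$ close to $1$ near all rational directions, and we place $f$ and $w$ near two subsets of a lattice. Between such sets the kernel has no cancellation over a long range of scales.

Section 2 collects consequences of the main theorems, including (\ref{a1up}). In Section 3 we fix the decomposition of the kernel and state Seeger's estimate. Section 4 is devoted to the operators $\cA_s^{\star}$. The proof of Theorem \ref{mainr} occupies Section 5, and the examples giving Theorem \ref{sharp} and (\ref{a1low}) are constructed in Section 6.

All cubes have sides parallel to the axes, and dyadic cubes are half-open. We write $\ell_Q$ for the sidelength of $Q$ and $f_Q$ for the average of $f$ over $Q$. If $Q$ is dyadic, $Q^{(s)}$ is the dyadic cube of sidelength $2^s\ell_Q$ containing it. The letter $c$ stands for positive constants that depend only on $n$ and may change from line to line.

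\section{Applications}

\subsection{Iterates of the maximal operator}
For $a\ge 1$, let $M_{L(\log L)^a}$ correspond to $\Phi(t)=t(1+\log^+t)^a$. Then $c_{\Phi}=a/(a-1)$ if $a>1$, and $c_{\Phi}=\infty$ if $a=1$. The iterate $M^{k+1}w$ is pointwise comparable to $M_{L(\log L)^k}w$ (see \cite{P1}). Theorems \ref{mainr} and \ref{sharp} therefore give the next statement.

\begin{cor}
For $0<\e\le 1$ and every weight $w$,
$$\|T_{\O,\natural}f\|_{L^{1,\infty}(w)}\le \frac{c}{\e}\|\O\|_{L^{\infty}}\int_{\R^n}|f|\,M_{L(\log L)^{1+\e}}w\,dx,$$
and the order $1/\e$ is optimal. In particular, $T_{\O,\natural}$ maps $L^1(M^3w)$ to $L^{1,\infty}(w)$ uniformly in $w$. The corresponding inequality with $M^2w$ is false for $T_{\O_0}$.
\end{cor}

On a finer scale, (\ref{fs}) holds for all rough singular integrals with the bump $L\log L(\log\log L)^{a}$ if and only if $a>1$.

\subsection{Sharp $A_1$ estimates}
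We deduce (\ref{a1up}) from Theorem \ref{mainr}. By the reverse H\"older inequality of T. Hyt\"onen and C. P\'erez \cite{HP}, there is $\tau=\tau(n)$ such that for $r=1+(\tau\|w\|_{A_{\infty}})^{-1}$ and every cube $Q$,
$$\big((w^r)_Q\big)^{1/r}\le 2w_Q.$$
Take $\Phi(t)=t^r$. Then $c_{\Phi}=1+\tau\|w\|_{A_{\infty}}$ and $M_{\Phi}w\le 2Mw\le 2\|w\|_{A_1}w$ a.e., which gives (\ref{a1up}).

\subsection{Continuous kernels}
The necessity of the condition $c_{\Phi}<\infty$ is not caused by discontinuities of $\O$.

\begin{cor}
If $c_{\Phi}=\infty$, then (\ref{fs}) fails for $T_{\O}$ with some continuous $\O$ of zero mean.
\end{cor}

\begin{proof}
Let $C(\O)\in[0,\infty]$ be the best constant in (\ref{fs}) for $T_{\O}$ and bounded compactly supported $f$. This functional is homogeneous, and $C(\O+\O')\le 2C(\O)+2C(\O')$. If $\O_k\to\O$ in $L^2(S^{n-1})$, then $T_{\O_k}f\to T_{\O}f$ in $L^2$ by \cite{CZ}, and Fatou's lemma shows that $C(\O)\le\liminf_k C(\O_k)$.

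Suppose that $C$ is finite on the Banach space of continuous functions with zero mean. By Baire's theorem, $C(\O)\le C_0\|\O\|_{L^{\infty}}$ on this space. Since $\O_0$ is the $L^2$ limit of a bounded sequence of such functions, we get $C(\O_0)<\infty$. This contradicts Theorem \ref{sharp}.
\end{proof}

\section{Dyadic pieces of the kernel}

From now on $\|\O\|_{L^{\infty}}\le 1$ and all functions are real-valued, which is no loss of generality. Fix a smooth radial function $\psi\ge 0$ supported in $\{1/4\le |y|\le 1\}$ with $\sum_{j\in\Z}\psi(2^{-j}y)=1$ for $y\ne 0$. Put
$$K_j(y)=K(y)\psi(2^{-j}y),\qquad T_*f=\sup_{k\in\Z}\Big|\sum_{j\ge k}K_j*f\Big|.$$
For $f\in L^1+L^2$ the series converges absolutely at every point. Comparing smooth and sharp truncations, we have
\begin{equation}\label{comp}
T_{\O,\natural}f\le 2T_*f+cMf,\qquad T_*f\le T_{\O,\natural}f+cMf.
\end{equation}
The classical $L^2$ bound for $T_{\O,\natural}$ (see \cite{CZ} or \cite[Ch. 5]{G}) yields
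\begin{equation}\label{l2}
\|T_*f\|_{L^2}\le c\|f\|_{L^2}.
\end{equation}

\begin{definition}
A pair $(\cQ,b)$ is {\it admissible} if $\cQ$ is a family of pairwise disjoint dyadic cubes, the function $b\in L^1$ vanishes outside their union, and $\int_Qb=0$ for all $Q\in\cQ$.
\end{definition}

\begin{definition}
For a dyadic cube $Q$ and an integer $s\ge 1$, let $K_{Q,s}=K_j$, where $2^j=2^s\ell_Q$. For an admissible pair, set
$$S_sb=\sum_{Q\in\cQ}K_{Q,s}*(b\chi_Q),\qquad
S_{s,\natural}b=\sup_{k\in\Z}\Big|\sum_{Q\in\cQ:\,\ell_Q\ge 2^k}K_{Q,s}*(b\chi_Q)\Big|.$$
\end{definition}

The two propositions in Section 2 of Seeger's paper \cite{S} combine into the following statement. (They concern $s>3$; for smaller $s$ one can take $F_2=0$.)

\begin{theorem}\label{seeger}
There is $\d_0=\d_0(n)>0$ with the following property. If $(\cQ,b)$ is admissible and $|b|_Q\le\a$ for all $Q\in\cQ$, then for every $s\ge 1$ one can write $S_sb=F_1+F_2$, where
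$$\|F_1\|_{L^1}\le c2^{-\d_0s}\|b\|_{L^1},\qquad \|F_2\|_{L^2}^2\le c2^{-\d_0s}\a\|b\|_{L^1}.$$
\end{theorem}

We stress that $\cQ$ is an arbitrary disjoint family. Thus the theorem also applies to the restriction of $b$ to any subfamily of $\cQ$.

\section{Estimates by dyadic positive operators}

For an admissible pair $(\cQ,b)$, define
$$\cA_s^{\star}b=2^{-sn}\sum_{Q\in\cQ}|b|_Q\,\chi_{3Q^{(s)}}.$$
Since $|K_j|\le 4^n2^{-jn}$ and $K_j(y)=0$ for $|y|\ge 2^j$, we have
\begin{equation}\label{maj}
|K_{Q,s}*(b\chi_Q)|\le 4^n2^{-sn}|b|_Q\,\chi_{3Q^{(s)}},
\end{equation}
and hence $|S_sb|\le S_{s,\natural}b\le 4^n\cA_s^{\star}b$ a.e. As in \cite{L}, duality gives bounds for $\cA_s^{\star}$ that are uniform in $s$.

\begin{prop}\label{pos}
For every weight $W$,
\begin{equation}\label{posw}
\int_{\R^n}(\cA_s^{\star}b)W\le 3^n\sum_{Q\in\cQ}|b|_Q|Q|\inf_QMW.
\end{equation}
Consequently, for $q=1$ and $q=3$,
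\begin{equation}\label{posq}
\|\cA_s^{\star}b\|_{L^q}^q\le c\sum_{Q\in\cQ}(|b|_Q)^q|Q|.
\end{equation}
\end{prop}

\begin{proof}
The left-hand side of (\ref{posw}) equals $3^n\sum_Q|b|_Q|Q|W_{3Q^{(s)}}$, and $W_{3Q^{(s)}}\le\inf_QMW$. The case $q=1$ of (\ref{posq}) is (\ref{posw}) with $W=1$. For $q=3$, bound the right-hand side of (\ref{posw}) by $3^n\int(\sum_Q|b|_Q\chi_Q)MW$ and use H\"older's inequality together with the boundedness of $M$ on $L^{3/2}$.
\end{proof}

Set $\d=\d_0/3$. Estimates related to the next lemma appear in \cite{CR} for $n=2$, and in \cite{CCDO}.

\begin{lemma}\label{ltwo}
For every admissible pair and every $s\ge 1$,
$$\|S_sb\|_{L^2}^2\le c2^{-\d s}\sum_{Q\in\cQ}(|b|_Q)^2|Q|.$$
\end{lemma}

\begin{proof}
Let $R=2^{\d s}$. Given $t>0$, split $\cQ$ into three subfamilies according to whether $|b|_Q\le t/R$, $t/R<|b|_Q\le Rt$, or $|b|_Q>Rt$. To the first apply (\ref{posq}) with $q=3$, to the second Theorem \ref{seeger} with $\a=Rt$, and to the third (\ref{posq}) with $q=1$. By Chebyshev's inequality,
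\begin{align*}
|\{|S_sb|>3t\}|\le{}&\frac{c}{t^3}\sum_{|b|_Q\le t/R}(|b|_Q)^3|Q|+\frac{c2^{-\d_0s}R}{t}\sum_{|b|_Q>t/R}|b|_Q|Q|\\
&+\frac{c}{t}\sum_{|b|_Q>Rt}|b|_Q|Q|.
\end{align*}
Multiplying by $t$ and integrating over $(0,\infty)$, we obtain
$$\|S_sb\|_{L^2}^2\le c\big(R^{-1}+2^{-\d_0s}R^2\big)\sum_Q(|b|_Q)^2|Q|.$$
It remains to note that $2^{-\d_0s}R^2=R^{-1}$.
\end{proof}

The adjoint form of Lemma \ref{ltwo} is an estimate of local oscillations. For a bounded continuous function $h$, let $\osc_Qh=\sup_Qh-\inf_Qh$.

\begin{lemma}\label{locosc}
Let $\cQ$ be a family of pairwise disjoint dyadic cubes, and let $g\in L^2$. Then for every $s\ge 1$,
$$\sum_{Q\in\cQ}\big(\osc_Q(K_{Q,s}*g)\big)^2|Q|\le c2^{-\d s}\|g\|_{L^2}^2.$$
\end{lemma}

\begin{proof}
We may take $\cQ$ finite. The function $h^Q=K_{Q,s}*g$ is bounded and continuous, being a convolution of two $L^2$ functions. Put $o_Q=\osc_Qh^Q$. Choose sets $A_Q,B_Q\subset Q$ of positive measure such that the average of $h^Q$ over $A_Q$ exceeds its average over $B_Q$ by at least $o_Q/2$, and let
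$$b=\sum_{Q\in\cQ}o_Q|Q|\Big(\frac{\chi_{A_Q}}{|A_Q|}-\frac{\chi_{B_Q}}{|B_Q|}\Big).$$
The pair $(\cQ,b)$ is admissible and $|b|_Q\le 2o_Q$. Let $\widetilde S_s$ be defined as $S_s$, with $\O(-\theta)$ in place of $\O(\theta)$. By Lemma \ref{ltwo},
$$\frac12\sum_Qo_Q^2|Q|\le\sum_Q\int_Qb\,h^Q=\int_{\R^n}g\,\widetilde S_sb\le c2^{-\d s/2}\|g\|_{L^2}\Big(\sum_Qo_Q^2|Q|\Big)^{1/2},$$
and the lemma follows.
\end{proof}

Next we use the positive majorant to reduce $S_{s,\natural}$ to a small number of operators of the form $S_s$.

\begin{lemma}\label{trunc}
Let $(\cQ,b)$ be admissible, with $|b|_Q\le 2^{n+1}$ for all $Q\in\cQ$. Put $\e_s=2^{-\d s/5}$. Then
$$|\{S_{s,\natural}b>2\cdot 3^n\e_s\}|\le c\e_s\|b\|_{L^1}.$$
\end{lemma}

\begin{proof}
By (\ref{maj}) and (\ref{posq}) with $q=1$, a limiting argument allows us to assume that $\cQ$ is finite. We also discard the cubes on which $b=0$ a.e. Write $\e=\e_s$.

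The triples of dyadic cubes fall into $3^n$ classes, in each of which any two cubes are nested or disjoint (cf. \cite{LN}). Indeed, assign to the interval $2^j[a,a+3)$, $a\in\Z$, the residue of $(-1)^ja$ modulo $3$. Intervals with the same length and residue tile the line, and both halves of an interval inherit its residue. In $\R^n$ do this in each coordinate.

Split $\cQ$ according to the class of $3Q^{(s)}$. It suffices to prove that $|\{S_{s,\natural}b>2\e\}|\le c\e\|b\|_{L^1}$ when all the cubes $3Q^{(s)}$ lie in one class. Denote the set of these cubes by ${\mathcal R}$, and for $R\in{\mathcal R}$ put
$$h_R=\sum_{Q:\,3Q^{(s)}=R}K_{Q,s}*(b\chi_Q),\qquad a_R=4^n2^{-sn}\sum_{Q:\,3Q^{(s)}=R}|b|_Q.$$
Then $|h_R|\le a_R\chi_R$ by (\ref{maj}), and $P=\sum_Ra_R\chi_R$ equals $4^n\cA_s^{\star}b$. Define
$$\si_R=\sum_{R'\in{\mathcal R}:\,R'\supseteq R}a_{R'},\qquad H_m=\sum_{R\in{\mathcal R}:\,\si_R\le m\e}h_R\quad(m=1,2,\dots).$$
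Each $H_m$ is $S_s$ applied to the restriction of $b$ to a subfamily of $\cQ$. Therefore $\|H_m\|_{L^2}^2\le c2^{-\d s}\|b\|_{L^1}$ by Lemma \ref{ltwo}.

The cubes of ${\mathcal R}$ that contain a given point $x$ form a chain. Hence every non-zero sum in the definition of $S_{s,\natural}b(x)$ has the form $\sum_{R\supseteq R_0}h_R(x)$ with $x\in R_0\in{\mathcal R}$. Let $m=\lceil\si_{R_0}/\e\rceil$. All the cubes $R\supseteq R_0$ occur in $H_m$, so
$$\Big|H_m(x)-\sum_{R\supseteq R_0}h_R(x)\Big|\le\sum_{R:\,x\in R\subsetneq R_0,\ \si_R\le m\e}a_R\le m\e-\si_{R_0}\le\e.$$
Also $\si_{R_0}\le P(x)$, so that $m\le\lceil\e^{-2}\rceil$ if $P(x)\le 1/\e$. We conclude that
\begin{align*}
|\{S_{s,\natural}b>2\e\}|&\le|\{P>1/\e\}|+\sum_{m=1}^{\lceil\e^{-2}\rceil}|\{|H_m|>\e\}|\\
&\le c\big(\e+\e^{-4}2^{-\d s}\big)\|b\|_{L^1}.
\end{align*}
Since $2^{-\d s}=\e^5$, this is the required bound.
\end{proof}

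\section{Proof of Theorem \ref{mainr}}

We shall prove that for every bounded compactly supported $f$,
\begin{equation}\label{goal}
w(\{T_*f>4\})\le c\,c_{\Phi}\int_{\R^n}|f|\,M_{\Phi}w.
\end{equation}
For such $f$ the theorem then follows from homogeneity, (\ref{comp}), and the Fefferman-Stein inequality $\|Mf\|_{L^{1,\infty}(w)}\le c\int|f|Mw$. To treat a general $f$, we may assume that $w$ is not zero a.e. Then $M_{\Phi}w$ is locally bounded away from zero, so $f\in L^1_{\rm loc}$. The functions $f_k=f\chi_{\{|x|\le k,\,|f|\le k\}}$ satisfy $T_{\O,\natural}f\le\liminf_kT_{\O,\natural}f_k$, and Fatou's lemma applies.

\subsection{Weighted $L^2$ estimates}

\begin{lemma}\label{level}
Let $W$ be a weight and let $\mu>0$. If $g\in L^2$ vanishes on the set $\{MW>\mu\}$, then
$$\int_{\R^n}(T_*g)^2W\le c\mu\|g\|_{L^2}^2.$$
\end{lemma}

\begin{proof}
The set $O=\{MW>\mu\}$ is open, and we may assume that $O\ne\R^n$. Outside $O$ we have $W\le\mu$ a.e., so this part of the integral is handled by (\ref{l2}).

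Let $\cQ$ be the Whitney decomposition of $O$ into dyadic cubes with
$${\rm diam}\,Q\le{\rm dist}(Q,O^c)\le 4\,{\rm diam}\,Q.$$
The upper bound gives $W(Q)\le c\mu|Q|$. The lower bound shows that $K_j*g=0$ on $Q$ whenever $2^j\le\ell_Q$. Comparing the values of each truncated sum at two points of $Q$, we get
$$\sup_QT_*g\le\inf_QT_*g+\sum_{s\ge 1}\osc_Q(K_{Q,s}*g).$$
By Minkowski's inequality, (\ref{l2}) and Lemma \ref{locosc},
\begin{align*}
\Big(\int_O(T_*g)^2W\Big)^{1/2}&\le c\mu^{1/2}\Big(\sum_{Q\in\cQ}\big(\sup_QT_*g\big)^2|Q|\Big)^{1/2}\\
&\le c\mu^{1/2}\Big(1+\sum_{s\ge 1}2^{-\d s/2}\Big)\|g\|_{L^2}.\qedhere
\end{align*}
\end{proof}

Now let $0\le W\le 1$ and $N\in{\mathbb N}$. Given $g\in L^2$, write $g=\sum_{m=0}^Ng_m$, where $g_m$ is the restriction of $g$ to $\{2^{-m-1}<MW\le 2^{-m}\}$ for $m<N$, and $g_N$ is its restriction to $\{MW\le 2^{-N}\}$. Since $(T_*g)^2\le(N+1)\sum_m(T_*g_m)^2$, Lemma \ref{level} with $\mu=2^{-m}$ implies
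\begin{equation}\label{wl2}
\int_{\R^n}(T_*g)^2W\le cN\int_{\R^n}g^2\,(MW+2^{-N}).
\end{equation}
For the non-truncated operator, bounds of this type are contained in \cite{LPRR}.

\subsection{A decomposition for bounded weights}

\begin{lemma}\label{decom}
Let $0\le W\le 1$, $N\in{\mathbb N}$ and $\rho=MW+2^{-N}$. For every bounded compactly supported $f$, there are a set $G$ and functions $U,V\ge 0$ such that
$$T_*f\le U+V+2^{-N}\quad\text{outside }G,$$
and
$$W(G)+\int_{\R^n}UW\le cN\int_{\R^n}|f|\rho,\qquad\int_{\R^n}V^2W\le c\int_{\R^n}|f|\rho.$$
\end{lemma}

\begin{proof}
Let $\cQ$ consist of the maximal dyadic cubes with $|f|_Q>1/N$. Put $b=\sum_{Q\in\cQ}(f-f_Q)\chi_Q$ and $g=f-b$. The pair $(\cQ,b)$ is admissible, and
$$|g|\le 2^n/N\ \text{ a.e.},\qquad |b|_Q\le 2|f|_Q\le 2^{n+1}.$$
The set $G_1=\bigcup_{Q\in\cQ}3Q$ satisfies
$$W(G_1)\le 3^n\sum_{Q\in\cQ}|Q|\inf_QMW\le 3^nN\int_{\R^n}|f|\,MW.$$

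Define $V=(T_*g)\chi_{G_1^c}$ and $W_1=W\chi_{G_1^c}$. If a cube $R$ meets both $Q\in\cQ$ and $G_1^c$, then $\ell_R\ge\ell_Q$, and so $Q\subset 3R$. Hence $\sup_QMW_1\le 3^n\inf_QMW_1$. Using (\ref{wl2}) for $W_1$, then the bound $|g|\le 2^n/N$, and finally the last observation, we obtain
\begin{align*}
\int_{\R^n}V^2W&\le cN\int_{\R^n}g^2(MW_1+2^{-N})\\
&\le c\int_{\R^n}|g|(MW_1+2^{-N})\le c\int_{\R^n}|f|\rho.
\end{align*}

Outside $G_1$ we have $K_j*(b\chi_Q)=0$ when $2^j\le\ell_Q$, and therefore
$$T_*b\le\sum_{s\ge 1}S_{s,\natural}b.$$
Choose an integer $\kappa=\kappa(n)$ such that $2\cdot 3^n\sum_{s>\kappa N}\e_s\le 2^{-N}$ for all $N\ge 1$. Put
$$U=\sum_{s=1}^{\kappa N}S_{s,\natural}b,\qquad G_2=\bigcup_{s>\kappa N}\{S_{s,\natural}b>2\cdot 3^n\e_s\}.$$
By (\ref{maj}) and (\ref{posw}),
$$\int_{\R^n}UW\le c\kappa N\sum_{Q\in\cQ}|f|_Q|Q|\inf_QMW\le cN\int_{\R^n}|f|\,MW.$$
By Lemma \ref{trunc}, $W(G_2)\le|G_2|\le c2^{-N}\|f\|_{L^1}$. Outside $G=G_1\cup G_2$, the terms with $s>\kappa N$ add up to at most $2^{-N}$, as required.
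\end{proof}

Taking $W=1$ and $N=1$ and using homogeneity, we recover the unweighted estimate of \cite{Lai} for bounded $\O$: for bounded compactly supported $f$,
\begin{equation}\label{weak}
|\{T_*f>1\}|\le c\|f\|_{L^1}.
\end{equation}

\subsection{Proof of (\ref{goal})}
Write $v=M_{\Phi}w$ and ${\mathcal I}=\int|f|v$. We may assume that $v>0$ everywhere and that ${\mathcal I}<\infty$. After changing $f$ on a null set, $v$ is finite wherever $f\ne 0$.

For integers $i\ge 0$ and $m$, define
\begin{align*}
E_{i,m}&=\{x: m2^i\le\log_2w(x)<(m+1)2^i\},\\
J_{i,m}&=\big[(\lfloor m/2\rfloor-1)2^{i+1},\,(m-1)2^i\big),
\end{align*}
and put
$$w_{i,m}=w\chi_{E_{i,m}},\qquad f_{i,m}=f\chi_{\{\log_2v\in J_{i,m}\}},\qquad f^{(m)}=f\chi_{\{v\ge 2^{m-1}\}}.$$
For each $i$, the sets $E_{i,m}$ partition $\{0<w<\infty\}$. Also
\begin{equation}\label{incl}
J_{i,m}\subset\big[(m-3)2^i,(m-1)2^i\big),
\end{equation}
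and so $\sum_m|f_{i,m}|\le 2|f|$.

Suppose that $0<w(x)<\infty$, and let $m_i=m_i(x)$ be determined by $x\in E_{i,m_i}$. Then $m_{i+1}=\lfloor m_i/2\rfloor$. It follows that the intervals $J_{i,m_i}$, $i\ge 0$, partition $(-\infty,m_0-1)$. Thus $f=f^{(m_0)}+\sum_if_{i,m_i}$, and
\begin{equation}\label{split}
T_*f(x)\le T_*f^{(m_0)}(x)+\sum_{i\ge 0}T_*f_{i,m_i}(x).
\end{equation}

The first term is controlled by (\ref{weak}). Indeed, the set
$$G'=\bigcup_m\big(E_{0,m}\cap\{T_*f^{(m)}>1\}\big)$$
satisfies
$$w(G')\le c\sum_{m\in\Z}2^{m}\int_{\{v\ge 2^{m-1}\}}|f|\le c\,{\mathcal I}.$$

To deal with the other terms, put
$$t_i=2^{2^i},\qquad\ga_i=\frac{t_i}{\Phi(t_i)}+\frac{1}{t_i}.$$
The function $t/\Phi(t)$ is non-increasing. Hence for $i\ge 1$,
$$2^{i-1}\log 2\cdot\frac{t_i}{\Phi(t_i)}\le\int_{t_{i-1}}^{t_i}\frac{dt}{\Phi(t)},$$
and therefore
\begin{equation}\label{sum}
\sum_{i\ge 0}2^i\ga_i\le c\,c_{\Phi}.
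\end{equation}

Fix $i$ and $m$, and let $y$ be a point with $f_{i,m}(y)\ne 0$. By (\ref{incl}), $w>t_iv(y)$ on $E_{i,m}$. So for every cube $Q\ni y$,
$$\frac{1}{|Q|}\int_Q\frac{w_{i,m}}{v(y)}\le\frac{t_i}{\Phi(t_i)}\,\frac{1}{|Q|}\int_Q\Phi\Big(\frac{w}{v(y)}\Big)\le\frac{t_i}{\Phi(t_i)}.$$
Next, the number $H=2^{(m+1)2^i}$ is an upper bound for $w_{i,m}$, and $H\le t_i^4v(y)$, again by (\ref{incl}). With $N=5\cdot 2^i$ we thus have
$$Mw_{i,m}(y)+H2^{-N}\le\ga_iv(y).$$
Apply Lemma \ref{decom} to $f_{i,m}$ with this $N$ and $W=w_{i,m}/H$. We obtain a set $G_{i,m}$ and functions $U_{i,m},V_{i,m}$ such that
$$T_*f_{i,m}\le U_{i,m}+V_{i,m}+t_i^{-5}\quad\text{outside }G_{i,m},$$
and
\begin{align*}
w(G_{i,m}\cap E_{i,m})+\int_{E_{i,m}}U_{i,m}w&\le c2^i\ga_i\int_{\R^n}|f_{i,m}|v,\\
\int_{E_{i,m}}V_{i,m}^2w&\le c\ga_i\int_{\R^n}|f_{i,m}|v.
\end{align*}

Now set
$$G=\bigcup_{i,m}(G_{i,m}\cap E_{i,m}),\quad U=\sum_{i,m}U_{i,m}\chi_{E_{i,m}},\quad V_i=\sum_mV_{i,m}\chi_{E_{i,m}},$$
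and $V=\sum_iV_i$. Summing first in $m$ and then in $i$, we get from (\ref{sum})
$$w(G)+\int_{\R^n}Uw\le c\,c_{\Phi}\,{\mathcal I}.$$
Further, $\|V_i\|_{L^2(w)}^2\le c\ga_i{\mathcal I}$. By the Minkowski and Cauchy-Schwarz inequalities,
$$\|V\|_{L^2(w)}^2\le c\,{\mathcal I}\Big(\sum_i\ga_i^{1/2}\Big)^2\le c\,{\mathcal I}\sum_i2^i\ga_i\le c\,c_{\Phi}\,{\mathcal I}.$$
Since $\sum_it_i^{-5}<1$, inequality (\ref{split}) shows that $T_*f\le 2+U+V$ on $\{0<w<\infty\}\setminus(G\cup G')$. Hence
$$w(\{T_*f>4\})\le w(G)+w(G')+w(\{U>1\})+w(\{V>1\})\le c\,c_{\Phi}\,{\mathcal I}.$$
This is (\ref{goal}), and Theorem \ref{mainr} is established.

\section{Proof of Theorems \ref{sharp} and \ref{a1}}

\subsection{The kernel and the test functions}
For $0<\eta<1$, consider the set of directions
$$\Gamma=\bigcup_{q\in\Z^n\setminus\{0\}}\Big\{\theta\in S^{n-1}:\Big|\theta-\frac{q}{|q|}\Big|<\eta|q|^{-n-1}\Big\}.$$
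Since $(n+1)(n-1)>n$, its normalized surface measure $\omega$ is at most $c\eta$. We put
$$\O_0=\chi_{\Gamma}-\omega.$$
This function has zero mean and $\|\O_0\|_{L^{\infty}}\le 1$, so the constants in Sections 3--5 do not depend on $\eta$. The number $\eta=\eta(n)$ will be fixed in the proof of Lemma \ref{key}, and it will be so small that $\omega\le 1/2$. In what follows, $K$, $K_j$, $T_*$ and $S_s$ refer to $\O_0$.

For $z\in\Z^n$, let $P_z=z+[0,1)^n$ and let $\bar z$ be the center of $P_z$. We record a simple fact. Suppose that $h\ge 0$ is supported in the union of the balls $B(\bar z,1/4)$ and that $\int_{P_z}h\le 1$ for all $z$. Then
\begin{equation}\label{cell}
Mh\le 9^n\quad\text{on every cube $P_z$ on which $h$ vanishes.}
\end{equation}
Indeed, a cube $Q$ that meets both such a $P_z$ and the set $\{h>0\}$ has $\ell_Q\ge 1/4$. It therefore meets at most $(\ell_Q+2)^n\le 9^n|Q|$ of the unit cubes.

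Fix a positive integer $I$. For $z\in\Z^n\cap[0,2^{2^I})^n$, write the first coordinate of $z$ in binary form as $z_1=\sum_{k\ge 0}d_k(z)2^k$. Among these points $z$, define
\begin{align*}
Z&=\{z:d_{2^l}(z)=0\text{ for }0\le l<I\},\\
Z_i&=\{z:d_{2^i}(z)=1,\ d_{2^l}(z)=0\text{ for }i<l<I\}\qquad(0\le i<I).
\end{align*}
The sets $Z,Z_0,\dots,Z_{I-1}$ are pairwise disjoint, and $\#Z_i=2^i\#Z$. Counting the prescribed digits gives two more properties.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
A dyadic cube of sidelength $2^k$, $k\ge 1$, contains at most $2^{kn}/k$ points of $Z$.
\item
If $z\in Z_i$ and $2^i<k\le 2^{i+1}$, then the dyadic cube $Q_k(z)$ of sidelength $2^k$ containing $z$ contains exactly $2^{kn-i-1}$ points of $Z$.
\end{enumerate}

\noindent
In (a), for $k\le 2^I$ exactly $\lceil\log_2k\rceil$ of the digits $d_0,\dots,d_{k-1}$ are prescribed. For larger $k$ one uses that $2^{kn}/k$ increases with $k$.

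Finally, let $r_i=2^{-3n2^i}$ and
$$f=\sum_{z\in Z}\frac{\chi_{B(\bar z,r_I)}}{|B(\bar z,r_I)|}.$$
This function is bounded and compactly supported, and $\|f\|_{L^1}=\#Z$. Put $\b=n^{-n/2}/32$.

\begin{lemma}\label{key}
One can choose $\eta$ and $i_0$, depending only on $n$, so that the following holds whenever $i_0\le i<I$. Let $\varphi$ be supported in $B(0,r_i)$, with $0\le\varphi\le r_i^{-2n}$ and $\int\varphi=1$. Then the weight $W=\sum_{z\in Z_i}\varphi(\cdot-\bar z)$ satisfies
$$W(\{T_{\O_0}f>\b\})\ge 2^{i-1}\|f\|_{L^1}.$$
\end{lemma}

\begin{proof}
Write $N=2^i$, so that $W(\R^n)=N\|f\|_{L^1}$. Fix an integer $\Lambda=\Lambda(n)\ge 3$ with $\d(\Lambda-1)\ge 6n^2$. The supports of $W$ and $f$ are at a positive distance from each other, and on the support of $W$ we have $T_{\O_0}f=F_{\rm near}+F_{\rm far}$, where
$$F_{\rm near}=\sum_{j\le\Lambda N}K_j*f,\qquad F_{\rm far}=\sum_{j>\Lambda N}K_j*f.$$

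We first bound $F_{\rm near}$ from below. Its kernel is $K\Psi$, where $0\le\Psi\le 1$, $\Psi(y)=1$ for $0<|y|\le 2^{\Lambda N-1}$, and $\Psi(y)=0$ for $|y|>2^{\Lambda N}$. Let $x\in B(\bar z,r_i)$ with $z\in Z_i$, let $y\in B(\bar z',r_I)$ with $z'\in Z$, and put $q=z-z'\ne 0$. Then $|x-y-q|\le 2r_i$, and hence
$$\Big|\frac{x-y}{|x-y|}-\frac{q}{|q|}\Big|\le\frac{4r_i}{|q|}.$$

Suppose that $|q|\le\sqrt n\,2^{2N}$. Then $4r_i|q|^n\le 4n^{n/2}2^{-nN}<\eta$, provided that $i_0$ is large in terms of $n$ and $\eta$. So the direction of $x-y$ lies in $\Gamma$. For large $i_0$ we also have $\Psi(x-y)=1$, and therefore $(K\Psi)(x-y)\ge\frac12|x-y|^{-n}$. This applies, in particular, to all $z'\in Z\cap Q_{2N}(z)$. By (b), for $N+2\le k\le 2N$ the set $Q_k(z)\setminus Q_{k-1}(z)$ contains $(1-2^{-n})2^{kn}/(2N)$ points of $Z$, and for these points $|x-y|\le\sqrt n\,2^k$. Thus, for $N\ge 4$, the points $z'$ with $|q|\le\sqrt n\,2^{2N}$ contribute to $F_{\rm near}(x)$ at least
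$$\frac12\,(N-1)\,\frac{1-2^{-n}}{2N}\,n^{-n/2}\ge 4\b.$$

For the remaining points $z'$ we have $|x-y|>2^{2N}$, and we use only that $\O_0\ge-\omega$. By (a),
$$\int_{2^{2N}<|x-y|\le 2^{\Lambda N}}\frac{f(y)}{|x-y|^n}dy\le c\sum_{k=2N+1}^{\Lambda N}\frac1k\le c\Lambda,$$
so these points contribute at least $-c\Lambda\omega$. We now fix $\eta$ so small that $\omega\le 1/2$ and $c\Lambda\omega\le\b$. Then
\begin{equation}\label{near}
F_{\rm near}\ge 3\b\quad\text{on the support of }W.
\end{equation}

We turn to $F_{\rm far}$. Let $\cQ$ be the family of dyadic cubes of sidelength $2^N$ that contain a point of $Z$. Put $g=\sum_{Q\in\cQ}f_Q\chi_Q$ and $b=f-g$. By (a), $0\le g\le 1$ and $|b|_Q\le 2$. Moreover,
$$|F_{\rm far}|\le T_*g+\sum_{s>(\Lambda-1)N}|S_sb|.$$
The digit $d_N$ vanishes at all lattice points of the cubes in $\cQ$, and it equals $1$ on $Z_i$. So (\ref{cell}) gives $MW\le 9^n$ wherever $g\ne 0$. By Lemma \ref{level},
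$$\int_{\R^n}(T_*g)^2W\le c\|g\|_{L^2}^2\le c\|f\|_{L^1}.$$
Since $W\le r_i^{-2n}=2^{6n^2N}$, Lemma \ref{ltwo} and the choice of $\Lambda$ yield
$$\int_{\R^n}\Big(\sum_{s>(\Lambda-1)N}|S_sb|\Big)^2W\le c2^{6n^2N-\d(\Lambda-1)N}\|f\|_{L^1}\le c\|f\|_{L^1}.$$
Consequently, if $i_0$ is large enough,
$$W(\{|F_{\rm far}|>\b\})\le c\b^{-2}\|f\|_{L^1}\le\frac N2\|f\|_{L^1}.$$
Together with (\ref{near}) and $W(\R^n)=N\|f\|_{L^1}$, this proves the lemma.
\end{proof}

\subsection{The lower bounds}
Below we increase $i_0$ when necessary, keeping it dependent only on $n$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\tau_i=|B(0,r_i)|^{-1}$. For $i\ge i_0$ we have $1\le\tau_i\le r_i^{-2n}$, so Lemma \ref{key} applies to $\varphi=\tau_i\chi_{B(0,r_i)}$. Denote the corresponding weight by $W_i$, and for $I>i_0$ set
$$w=\sum_{i=i_0}^{I-1}\frac{\Phi^{-1}(\tau_i)}{\tau_i}\,W_i.$$
The sets $Z_i$ are disjoint, and hence $\Phi(w)=\sum_iW_i$. By (\ref{cell}), $M(\Phi(w))\le 9^n$ on the support of $f$. By the convexity of $\Phi$, also $M_{\Phi}w\le 9^n$ there. Therefore (\ref{fs}) and Lemma \ref{key} give
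$$\b\sum_{i=i_0}^{I-1}2^{i-1}\frac{\Phi^{-1}(\tau_i)}{\tau_i}\,\|f\|_{L^1}\le\b\,w(\{T_{\O_0}f>\b\})\le 9^nC\|f\|_{L^1}.$$

The function $\Phi^{-1}(t)/t$ is non-increasing, and $\log(\tau_{i+1}/\tau_i)=3n^22^i\log 2$. Hence
$$\int_{\tau_i}^{\tau_{i+1}}\frac{\Phi^{-1}(t)}{t^2}dt\le c2^i\frac{\Phi^{-1}(\tau_i)}{\tau_i}.$$
Letting $I\to\infty$, we arrive at
$$C\ge c\int_{\tau_{i_0}}^{\infty}\frac{\Phi^{-1}(t)}{t^2}dt\ge\frac{c}{\tau_{i_0}}\int_1^{\infty}\frac{\Phi^{-1}(t)}{t^2}dt.$$
By Fubini's theorem, the last integral equals
$$\int_0^{\infty}\frac{du}{\max(1,\Phi(u))}=c_{\Phi},$$
and $\tau_{i_0}$ depends only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a1}]
The upper bound (\ref{a1up}) was obtained in Section 2. To prove (\ref{a1low}), take $i\ge i_0$, $I=i+1$ and $N=2^i$, and define
$$w(x)=1+\sum_{z\in Z_i}|x-\bar z|^{-n+1/N}\chi_{B(\bar z,1/2)}(x).$$

We claim that $\|w\|_{A_1}\le cN$. The integral of $w$ over each cube $P_z$ is at most $cN$. So if ${\rm diam}\,Q\ge 1/8$, then $w_Q\le cN\le cN\inf_Qw$. Suppose now that ${\rm diam}\,Q<1/8$. If $Q$ is at distance at least $1/4$ from all the points $\bar z$, $z\in Z_i$, then $1\le w\le c$ on $Q$. Otherwise $Q$ lies in one of the balls $B(\bar z,1/2)$, and we use the standard bound $\||x|^{-n+1/N}\|_{A_1}\le cN$. The claim follows.

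Let $\varphi_0(x)=|x|^{-n+1/N}\chi_{\{r_i^2<|x|<r_i\}}(x)$. Then $\varphi_0\le r_i^{-2n}$, and since $r_i^{1/N}=2^{-3n}$,
$$\int_{\R^n}\varphi_0=|S^{n-1}|\,(2^{-3n}-2^{-6n})N.$$
This is at least $1$ for $i\ge i_0$. Hence Lemma \ref{key} applies to $\varphi=\varphi_0/\int\varphi_0$, and the corresponding weight satisfies $w\ge cNW$. As $w=1$ on the support of $f$, we obtain
$$w(\{T_{\O_0}f>\b\})\ge cN^2\|f\|_{L^1}=cN^2\|f\|_{L^1(w)}.$$
The numbers $N=2^i$ form a geometric sequence, so this proves (\ref{a1low}) for all $A\ge A_0(n)$. For $1\le A\le A_0(n)$ it suffices to take $w=1$, because $T_{\O_0}$ is a non-zero operator that depends only on $n$.
\end{proof}

\end{document}
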